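\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{\mathcal P}
\newcommand{\cf}{\mathcal F}
\renewcommand{\Pr}{\mathbb P}

\title{Short proofs for the exponential growth rates\\ of lattice animals and interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos and Panagiotis proved that on a triangulated lattice, the exponential growth rate $b_r$ of interfaces with surface-to-volume ratio $r$ satisfies $b_r=(b_{1/r})^r$. We give a short proof of this duality. It consists of a single construction, which works for every periodic triangulated graph in every dimension $d\ge2$. We also give short, self-contained proofs of their criterion for the exponential decay of the interface size, and of their inequalities between the growth rate of lattice animals, that of interfaces, and the percolation threshold.
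\end{abstract}

\section{Introduction}

We simplify the proofs of the main results of Georgakopoulos and Panagiotis~\cite{GP} on interfaces in lattices: their bound in terms of the percolation threshold, and their Theorems 1.1--1.3, whose numbering we keep. The largest saving is in the hardest of these, the duality formula of Theorem~\ref{duality}.

Throughout, $G$ is a \emph{lattice}, that is, a $2$-connected periodic graph in $\R^d$ with $d\geq 2$, equipped with a periodic set $\cp$ of cycles generating its cycle space. This covers the class $\mathcal S$ of \cite{GP}. Statements refer to both the bond and the site case unless one of them is specified.

\subsection{Lattice animals and interfaces}

A \emph{lattice animal} is a finite connected subgraph of $G$. Its \emph{interface}, a notion introduced in \cite{analyticity}, is its outer layer. In the plane this is the boundary of its unbounded face. Write $a(G)$ and $b(G)$ for the exponential growth rates of the numbers of animals and of interfaces, and put
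\[
f(r):=\frac{(1+r)^{1+r}}{r^r},\qquad r(p):=\frac{1-p}{p}.
\]
The first result of \cite{GP} is
\begin{equation}\label{main}
\boxed{b(G)\geq f(r(p_c(G))).}
\end{equation}
It is applied in \cite{GP2} to estimate $a(\Z^d)$ and $p_c(\Z^d)$. The corresponding inequality for animals is strict, by the following theorem.

\begin{theorem}\label{strict}
If the cycles in $\cp$ have bounded length, then $b(G)<a(G)$.
\end{theorem}

As in \cite{GP}, we prove this by inserting local patterns, in the tradition of Kesten \cite{KestenSAW} and Madras \cite{Madras}. We sum over all sets of insertion points with a weight, so that neither a separated set of points nor Stirling's formula is needed.

\subsection{Growth rates at a given surface-to-volume ratio}

Let $b_r=b_r(G)$ be the growth rate of those interfaces whose boundary is about $r$ times their size. Let $S_o$ be the interface of the percolation cluster of the origin.

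\begin{theorem}\label{decay}
For every $p\in(0,1)$ we have $b_{r(p)}\le f(r(p))$, with equality if and only if $\Pr_p(|S_o|=n)$ does not decay exponentially in $n$.
\end{theorem}

For animals, the connection between these growth rates and percolation is due to Delyon \cite{Delyon} and Hammond \cite{Hammond}, and we start from the same expansion as \cite{Hammond,GP}. We read off the theorem from an exact formula for the rate of decay, without the large deviation lemma of \cite{GP}. Inequality \eqref{main} follows by taking $p=p_c$.

\subsection{Duality}

We call $G$ \emph{triangulated} if $\cp$ consists of triangles. The following are Theorems 5.1 and 5.2 of \cite{GP}.

\begin{theorem}\label{duality}
Let $r>0$.
\begin{enumerate}[(i)]
\item For site-interfaces of a triangulated lattice, $b_r=(b_{1/r})^r$.
\item For bond-interfaces of a planar lattice $G$ and its dual $G^*$, we have $b_r(G)=(b_{1/r}(G^*))^r$.
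\end{enumerate}
\end{theorem}

The proof of (i) in \cite{GP} has two stages. The first shows that interfaces with a small bounding box already have growth rate $b_r$. It glues interfaces in sheared arrays, separately for the cubic lattices and for planar ones \cite[Proposition 5.3 and Lemmas 5.4--5.6]{GP}. The second stage turns such an interface inside out. The main difficulty is that a path attached to an interface may seal off much of its boundary. This is overcome by finding `good' vertices with an isoperimetric inequality, rerouting the paths to reach them, and counting the possible routes.

We keep three ideas from that proof: gluing many interfaces, surrounding them, and using that different attachments seal off disjoint sets. We combine them in one step. We place the interfaces in rows of bricks, with their Euclidean diameters along the rows, so that no shearing is needed. We join neighbours along concentric arcs, which gives many disjoint ways to glue. One of them must seal off little, and then \emph{the unused space in the bricks} has an interface with the inverse ratio. The auxiliary growth rate, the isoperimetry, the rerouting and the distinction between lattices all disappear.

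\subsection{Structure}

Sections \ref{prelim} and \ref{interfaces} contain the definitions and the known facts we need, with proofs. Section~\ref{growth} proves Theorem~\ref{decay} and \eqref{main}, Section~\ref{sec dual} proves Theorem~\ref{duality}, and Section~\ref{sec strict} proves Theorem~\ref{strict}. These three sections do not depend on each other, and no result of \cite{GP} is used.

\section{Definitions and preliminaries}\label{prelim}

\subsection{Lattices}

Let $G=(V,E)$ be a $2$-connected, locally finite graph with $V\subset\R^d$, $d\geq2$, and with a vertex $o$ at the origin. Parallel edges are allowed. We assume that $G$ is preserved by the group of translations generated by some basis of $\R^d$, and that this group has finitely many orbits on $V$. Its elements are the \emph{periods}. We fix a set $\cp$ of \emph{basic cycles}, invariant under the periods, such that every cycle is a sum modulo $2$ of basic ones.

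The class $\mathcal S$ of \cite{GP} consists of $\Z^d$ with its unit squares, of the graph $\mathbb T^d$ in which these squares are cut into triangles by the diagonals $e_i+e_j$, and of the \emph{planar lattices}, which are embedded periodically in $\R^2$ and have their facial cycles as $\cp$.

Let $\Delta$ be the maximum degree. Implicit constants depend only on $G$, and distances are Euclidean unless we say otherwise. After rescaling $\R^d$ we may assume:
\begin{enumerate}[(L1)]
\item Adjacent vertices are at distance at most $1$. Every point of $\R^d$ is within distance $1$ of a period, and hence of a vertex.
\item Every curve joining two vertices has a \emph{shadow}: a path of $G$ with the same ends, whose vertices all lie within distance $1$ of the curve.
\end{enumerate}
For (L2), replace closely spaced points of the curve by nearby vertices and join consecutive ones by shortest paths. Up to periods only finitely many pairs need joining, so (L2) holds with some constant in place of $1$ before rescaling.

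A ball of radius $R\ge1$ contains $O(R^d)$ vertices. By (L2), deleting finitely many vertices leaves exactly one infinite component, and its complement is finite.

\subsection{Animals and percolation}

An \emph{element} is an edge in the bond case and a vertex in the site case. An \emph{animal} $A$ is a finite connected subgraph. In the site case it is required to be induced, and we identify it with its vertex set. Its size $|A|$ is its number of elements. Its \emph{boundary} $\partial A$ consists of the edges outside $A$ with an end in $A$ (bond case), or of the vertices outside $A$ with a neighbour in $A$ (site case). We use the latter notation for arbitrary vertex sets.

Let $a=a(G):=\limsup_n a_n^{1/n}$, where $a_n$ counts the animals of size $n$ containing $o$. Adding a fixed path shows that $a$ does not depend on the choice of $o$.

Under $\Pr_p$ each element is independently \emph{occupied} with probability $p$, and otherwise \emph{vacant}. We write $C_x$ for the occupied cluster of $x$, and $p_c$ for the percolation threshold. It is standard that $1\le a<\infty$ and $0<p_c<1$; see \cite{Grimmett} for background. The next lemma is a classical finite-size criterion, of a type going back to Hammersley \cite{Hammersley}.

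\begin{lemma}\label{critical}
There is $c>0$ such that $\Pr_{p_c}(|C_o|\geq R)\geq cR^{-d}$ for all integers $R\ge1$.
\end{lemma}
\begin{proof}
Let $p>p_c$. The event $|C_x|\geq R$ depends only on elements within graph distance $R$ of $x$. Since $x$ is at bounded graph distance from a period, Harris' inequality bounds its probability by $O(1)\Pr_p(|C_o|\geq R)$. On an infinite occupied path from $x_0=o$, let $x_{i+1}$ be the last vertex at graph distance $3R$ from $x_i$. The $x_i$ are pairwise at graph distance at least $3R$. Summing over such sequences and using independence,
\[
0<\Pr_p(|C_o|=\infty)\leq\big(O(R^d)\,\Pr_p(|C_o|\geq R)\big)^k\quad\text{for all }k.
\]
So $\Pr_p(|C_o|\geq R)\ge cR^{-d}$. The left side is a polynomial in $p$, and we let $p\downarrow p_c$.
\end{proof}

\section{Interfaces}\label{interfaces}

A \emph{dart} of an animal $A$ is a pair $(e,v)$, where $v$ is a vertex of $A$ and $e$ is an edge at $v$ not in $A$. A basic cycle not contained in $A$ intersects $A$ in disjoint paths, possibly single vertices. We call these paths \emph{links}. Each link \emph{joins} the two darts through which its cycle leaves it, and this generates a partition of the darts into \emph{classes}.

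\begin{definition}
A \emph{body} is an animal $D$ whose darts form a single class. Its \emph{interface} $P(D)$ is the union of its links (in the site case, the subgraph they induce). The \emph{boundary of the interface} is $\partial D$.
\end{definition}

This rephrases \cite[Definition 3.4]{GP}, where $D$ has the same meaning and $\partial D$ is denoted $\partial P$. In a planar lattice, walk around a face of $A$ that is not a face of $G$: the darts pointing into it cut the walk into links. So the classes correspond to these faces. Thus $D$ is a body if and only if all its bounded faces are faces of $G$, and $P(D)$ is then the boundary of its unbounded face, as in \cite[Definition 3.1]{GP}.

Every edge lies on a basic cycle, so $P(D)$ is connected and contains the vertex of every dart. Hence a path cannot leave $D$ without visiting $P(D)$. If $|P(D)|=n$, then $P(D)$ lies in a ball of radius $n$, and by (L2) $D$ lies in the concentric ball of radius $n+1$. Therefore
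\begin{equation}\label{size}
|\partial D|\leq\Delta(n+1),\qquad \operatorname{diam}D\leq 2n+2 .
\end{equation}

The following is a version of \cite[Theorem 10.4]{analyticity}. We include the usual parity proof; compare Tim\'ar \cite{Timar}.

\begin{lemma}\label{unique}
For every animal $A$ there is exactly one body $D$ with $P(D)\subseteq A\subseteq D$.
\end{lemma}
\begin{proof}
Call a dart of $A$ \emph{outer} if its edge leads to the infinite component of $G-V(A)$, and let $J$ be the class of some outer dart. The edges of a basic cycle carry an even number of darts of $J$, since links pair them off. Hence the same holds for every cycle. Any two outer darts lie on a cycle carrying no other dart, so $J$ contains all outer darts.

Delete from $G$ the edges of the darts in $J$. The component $D$ containing $A$ is then finite. If a deleted edge $e$ has both ends in $D$, a cycle through $e$ in $D+e$ shows that $e$ carries two darts of $J$. So $J$ is exactly the set of darts of $D$, and $D$ is induced if $A$ is. The links of $D$ are therefore the links of $A$ that join darts of $J$. Thus $D$ is a body and $P(D)\subseteq A$.

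If $D'$ is another such body, its darts and links are darts and links of $A$. Its darts thus form a class of $A$ containing an outer dart. This class is $J$, so $D'=D$.
\end{proof}

In particular, $P(D)$ determines $D$. If $C_o$ is finite and non-empty, we let $S_o$ be the interface of its body, and otherwise $S_o:=\emptyset$. The next lemma is the description of triangulated interfaces from \cite[Proposition 3.7]{GP}.

\begin{lemma}\label{triangles}
In the site case on a triangulated lattice, an animal $D$ is a body if and only if $V\setminus D$ is connected. If so, then $\partial D$ is connected and $P(D)=\partial(V\setminus D)$.
\end{lemma}
\begin{proof}
If $V\setminus D$ is connected, all darts are outer, and we saw that they form one class. Conversely, two darts joined by a link lead to equal or adjacent vertices of $\partial D$. So if $D$ is a body, then $\partial D$ is connected, and hence so is $V\setminus D$. Finally, each vertex of a link has a neighbour outside $D$ on the same triangle.
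\end{proof}

Let $c_{n,m}$ be the number of bodies $D\ni o$ with $|P(D)|=n$ and $|\partial D|=m$, and let $c_n:=\sum_m c_{n,m}$. Define
\[
b:=\limsup_{n\to\infty}c_n^{1/n},\qquad
b_r:=\limsup_{n\to\infty,\ m/n\to r}c_{n,m}^{1/n}\quad(r\geq0).
\]
In \cite{GP} one first sums over $|m/n-r|\leq\epsilon$ and then lets $\epsilon\to0$. This gives the same $b_r$, as the sum has $O(n)$ terms.\footnote{The condition $o\in D$ is the one in \cite[Definition 3.1]{GP} for planar lattices. Definition 3.4 there also admits bodies that only surround $o$. On $\Z^d$ and $\mathbb T^d$ these are translates of ours, and by \eqref{size} they change the counts by at most a polynomial factor.}

\section{Growth rates}\label{growth}

Say that a body $D$ \emph{occurs} if $P(D)$ is occupied and $\partial D$ is vacant. The expected number of occurring bodies $D\ni o$ with $|P(D)|=n$ is
\[
Z_n(p):=\sum_m c_{n,m}\,p^n(1-p)^m .
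\]

\begin{proposition}\label{rate}
For every $p\in(0,1)$,
\[
\rho(p):=\limsup_{n}\Pr_p(|S_o|=n)^{1/n}=\limsup_n Z_n(p)^{1/n}=\max_{r\geq0}\ b_r\,p(1-p)^r .
\]
\end{proposition}
\begin{proof}
The body of a finite cluster occurs, so $\Pr_p(|S_o|=n)\leq Z_n(p)$ for $n\ge1$.

For the converse, fix a path $\gamma$ from $o$ to a non-zero period $\tau$. Given a body $D\ni o$ with $|P(D)|=n$, follow $\gamma,\gamma+\tau,\gamma+2\tau,\dots$ until the first visit to $P(D)$, say on $\gamma+j\tau$. Up to then we stay in $D$, so $j=O(n)$. The body $D':=D-j\tau$ contains an initial segment of $\gamma$ joining $o$ to $P(D')$. If $D'$ occurs and this segment is occupied, then $P(D')\subseteq C_o\subseteq D'$, and so $S_o=P(D')$. Each $D'$ arises from $O(n)$ bodies $D$, whence
\[
p^{|\gamma|}Z_n(p)\leq O(n)\,\Pr_p(|S_o|=n).
\]

Finally, by \eqref{size} the sum $Z_n(p)$ is within a factor $O(n)$ of its largest term, and the ratio $m/n$ of that term is bounded. Passing to subsequences along which it converges gives the last equality.
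\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay}]
For $r\geq0$ the supremum of $p(1-p)^r$ over $p\in(0,1)$ is $1/f(r)$, where $f(0):=1$. It is attained at $p$ if and only if $r=r(p)$. Since $\rho\leq1$, Proposition~\ref{rate} gives $b_r\leq f(r)$ for all $r$. Thus in
\[
\rho(p)=\max_{r\ge0}\ \frac{b_r}{f(r)}\cdot\Big(f(r)\,p(1-p)^r\Big)
\]
both factors are at most $1$, and the second equals $1$ exactly at $r=r(p)$. Hence $\rho(p)=1$ if and only if $b_{r(p)}=f(r(p))$.
\end{proof}

\begin{proof}[Proof of \eqref{main}]
As $b\geq b_{r(p_c)}$, it suffices to show that $\rho(p_c)=1$. Suppose not. For $p<p_c$, \eqref{size} gives $Z_n(p)\le\big(\frac{1-p}{1-p_c}\big)^{\Delta(n+1)}Z_n(p_c)$. So $Z_n(p)$ decays exponentially, uniformly for $p<p_c$ close to $p_c$. For these $p$ the cluster $C_o$ is almost surely finite, and $|C_o|=O((|S_o|+1)^d)$ by \eqref{size}. Hence $\Pr_p(|C_o|\geq R)\leq C\exp(-cR^{1/d})$ with $C,c>0$ independent of $p$. Letting $p\uparrow p_c$ contradicts Lemma~\ref{critical} for large $R$.
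\end{proof}

\section{Duality}\label{sec dual}

We turn $N$ bodies with parameters $(n,m)$ into one with parameters close to $(Nm,Nn)$. Throughout this section $n$ is large, $c_{n,m}>0$, and
\[
k:=n^{d-1},\qquad N:=k^d,\qquad L:=\lfloor\log n\rfloor .
\]
Asymptotic notation refers to $n\to\infty$ and is uniform in $m$.

\begin{proposition}\label{swap}
In the site case on a triangulated lattice, there are $n'=Nm+o(Nn)$ and $m'=Nn+o(Nn)$ such that $c_{n',m'}\geq c_{n,m}^N\,e^{-o(Nn)}$.
\end{proposition}

\paragraph{Bricks.}
In each body $D$ counted by $c_{n,m}$, choose two vertices $u,v$ at maximum distance and an element $w\in\partial D$. By \eqref{size}, some family $\cf$ of at least $c_{n,m}/O(n^{3d})$ bodies shares the same $u,v,w$. Let $\ell:=|u-v|$. A ball of radius $\ell$ contains at least $n$ elements, so $100L\leq\ell\leq2n+2$ for large $n$. Rotate the coordinates so that $v-u=\ell e_1$, and think of $e_1$ as pointing right. By the choice of $u$ and $v$, every body in $\cf$ lies in $u+[0,\ell]\times[-\ell,\ell]^{d-1}$.

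Stack $N$ translates of the \emph{brick} $[0,\ell+20]\times[-2\ell,2\ell]^{d-1}$ to form a box $\Lambda$ with $k$ bricks along each side and with $o$ on its left face. Label each brick by the centre $z$ of its right face, and fix a period $\tau_z$ such that $v+\tau_z$ is within distance $1$ of $z-10e_1$. A \emph{filling} is a choice of a body $D_z\in\cf+\tau_z$ for each brick. There are $|\cf|^N$ fillings; fix one of them.

Let $H$ be the infinite component of the graph induced by the vertices at distance at least $9$ from $\Lambda$. By (L2) it contains all vertices at distance at least $10$ from $\Lambda$. Put
\[
B:=H\cup\bigcup_z D_z .
\]
Then $B$ is at distance at least $9$ from the surface of every brick. Let $D_z^+$ be the body in the next brick to the right of $z$, or $H$ if there is no such brick. Both $D_z$ and $D_z^+$ come within distance $12$ of $z$, and both leave the ball of radius $\ell$ about $z$. Inside that ball, $B$ consists only of vertices of $D_z$, at least $9$ to the left of $z$, and vertices of $D_z^+$, at least $9$ to its right.

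\paragraph{Arcs.}
We now take the setting of Proposition~\ref{swap} and join $D_z$ to $D_z^+$ in $L$ ways (Figure~\ref{fig}). For $1\leq i\leq L$, fix a vertex $y_{z,i}$ within distance $1$ of $z+20ie_2$. Each $A\in\{D_z,D_z^+\}$ is connected, so it has a vertex $x$ with $20i\leq|x-z|\leq20i+1$. Go straight from $y_{z,i}$ to $z+|x-z|e_2$, and from there to $x$ along the shorter circular arc centred at $z$. Take a shadow of this curve and stop it just before it first enters $A$. Let $W_{z,i}$ be the vertex set of the two paths so obtained.

Each arc stays on the side of $A$ of the hyperplane through $z$ orthogonal to $e_1$. Its distance from the half-line $z-\R_+e_2$ is smallest at $x$, where it is at least $9$. Consequently:
\begin{enumerate}[(a)]
\item $W_{z,i}$ is connected, disjoint from $B$, and adjacent to both $D_z$ and $D_z^+$;
\item its vertices are at distance between $20i-2$ and $20i+2$ from $z$, and at distance at least $8$ from $z-\R_+e_2$.
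\end{enumerate}
The sets $W_i:=\bigcup_zW_{z,i}$ are pairwise disjoint by (b), and each $B\cup W_i$ is connected by (a). Let $U_i$ be the component of $o$ in $G-(B\cup W_i)$, and put
\[
X:=\bigcup_z\partial D_z,\qquad Y:=\bigcup_zP(D_z),\qquad\text{so that } |X|=Nm,\quad |Y|=Nn.
\]

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.8]
\fill[gray!30] (-.3,0)--(-3,1.56)--(-4.6,1.56)--(-4.6,-1.2)--(-2.5,-1.2)--cycle;
\fill[gray!30] (.3,0)--(3,1.56)--(4.6,1.56)--(4.6,-1.2)--(2.5,-1.2)--cycle;
\draw[very thick] (23:1.2) arc (23:157:1.2);
\draw[very thick] (26.4:2.4) arc (26.4:153.6:2.4);
\draw[dashed,->] (0,2.4)--(0,3.4);
\draw[dashed,->] (0,1.2)--(0,-1.7);
\fill (0,0) circle (1.5pt);
\fill (0,1.2) circle (2pt);
\fill (0,2.4) circle (2pt);
\node at (.2,-.35) {$z$};
\node at (-3.3,.1) {$D_z$};
\node at (3.3,.1) {$D_z^+$};
\node at (.9,1.4) {$W_{z,1}$};
\node at (1.75,2.3) {$W_{z,2}$};
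\end{tikzpicture}
\caption{\small Two ways to join neighbouring bodies. From either arc one can reach a side of the brick along a dashed line without meeting the other arc.}
\label{fig}
\end{figure}

\begin{lemma}\label{seal}
If $i\neq j$, then $X\subseteq U_i\cup U_j$.
\end{lemma}
\begin{proof}
We first show that $W_j\subseteq U_i$. From $y_{z,j}$ go to $z+20je_2$, and follow the line $z+\R e_2$ away from $z+20ie_2$ until reaching $z\pm2\ell e_2$. Then go left, along the sides of the bricks, to the left face of $\Lambda$, and within that face to $o$. Apart from its first segment, this curve lies on the surfaces of the bricks, so it is at distance more than $1$ from $B$. By (b) it is at distance more than $1$ from $W_i$ too. Its shadow shows that $y_{z,j}\in U_i$, and so $W_{z,j}\subseteq U_i$ by (a). Symmetrically, $W_i\subseteq U_j$.

Now let $x\in\partial D_z$. As $V\setminus D_z$ is connected, a path inside the brick and avoiding $D_z$ leads from $x$ to within distance $1$ of the surface of the brick. Shadowing a curve along the surfaces of the bricks extends it to a path from $x$ to $o$ avoiding $B$. If this path misses $W_i\cup W_j$, we are done. Otherwise its first vertex in $W_i\cup W_j$ lies in, say, $W_j\subseteq U_i$, and then $x\in U_i$.
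\end{proof}

\begin{proof}[Proof of Proposition~\ref{swap}]
By Lemma~\ref{seal} the $L$ sets $X\setminus U_i$ are disjoint. Choose $i$ with $|X\setminus U_i|\leq Nm/L$, and write $U:=U_i$ and $W:=W_i$. The set $U$ is a finite component of the complement of the connected set $B\cup W$. So $V\setminus U$ is connected, and $U$ is a body by Lemma~\ref{triangles}. By the same lemma,
\[
X\cap U\subseteq P(U)\subseteq X\cup\partial W\cup\partial H,
\qquad
\partial U\subseteq Y\cup W\cup\partial(V\setminus H),
\]
and every vertex of $Y\setminus\partial U$ has a neighbour in $X\setminus U$. Moreover $|W|=O(L^dN)$ by (b), and $|\partial H|=O((k\ell)^{d-1})=O(N)$. Hence
\begin{equation}\label{close}
|P(U)\,\triangle\,X|,\ |\partial U\,\triangle\,Y|\ \leq\ \Delta\big(|X\setminus U|+|W|+|\partial H|\big)\ \leq\ \delta Nn,
\end{equation}
where $\delta:=C/L$ for a constant $C$.

We claim that at most $e^{o(Nn)}$ fillings produce a given $U$. This is Kesten's argument for counting animals \cite[Lemma 5.1]{KestenBook}. The set $X$ determines the filling, since $D_z$ is the component of $v+\tau_z$ in $G-X$. By Lemma~\ref{triangles} the components of $X$ are the sets $\partial D_z$, which contain the fixed vertices $w+\tau_z$. Flip the membership of each vertex in $P(U)$ independently with probability $\delta$, and keep those components of the resulting set that contain some $w+\tau_z$. The outcome is $X$ provided that, within $X\cup\partial X$, exactly the vertices of $P(U)\triangle X$ were flipped. By \eqref{close} this has probability at least
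\[
\delta^{\delta Nn}(1-\delta)^{(\Delta+1)Nm}=e^{-o(Nn)}.
\]
The probabilities of distinct outcomes sum to at most $1$, which proves the claim.

We have thus obtained at least $|\cf|^Ne^{-o(Nn)}=c_{n,m}^Ne^{-o(Nn)}$ distinct bodies $U\ni o$. By \eqref{close} their parameters $(|P(U)|,|\partial U|)$ take only $O((Nn)^2)$ values, all of the required form. Let $(n',m')$ be the most frequent one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{duality}(i)]
It suffices to prove $(b_{1/r})^r\geq b_r$, because replacing $r$ by $1/r$ gives the opposite inequality. We may assume $b_r>0$. Take a sequence of pairs with $n\to\infty$, $m/n\to r$ and $c_{n,m}^{1/n}\to b_r$. In Proposition~\ref{swap} we then have $n'/(Nn)\to r$ and $m'/n'\to1/r$. Thus $b_{1/r}\geq\limsup c_{n',m'}^{1/n'}\geq b_r^{1/r}$.
\end{proof}

The planar bond case is easier, because nothing can be sealed off.

\begin{proof}[Proof of Theorem~\ref{duality}(ii)]
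Rescale so that all faces have diameter at most $1$ and the root face $o^*$ of $G^*$ lies within distance $1$ of $o$. Fill the same bricks with bond bodies. By (L2), we can join each $D_z$ to $D_z^+$ by a path within distance $13$ of $z$ that meets $B$ only at its ends. Let $B'$ be the connected plane graph formed by $B$ and these paths.

One bounded face of $B$ contains $o^*$, the surfaces of all bricks, and the part of each brick lying in the unbounded face of its body. Joining two components of a plane graph by a path splits no face, so this face yields a single face $\Phi$ of $B'$. The faces and edges of $G$ in $\Phi$ form an animal $U\ni o^*$ of $G^*$. It is a body, since no cycle of $U$ can surround any part of the infinite connected graph $B'$.

Identify each edge with its dual. Then $P(U)$ consists of the edges in $\Phi$ with an end in $B'$, and $\partial U$ of the edges bounding $\Phi$. These sets differ from $\bigcup_z\partial D_z$ and $\bigcup_zP(D_z)$, respectively, in only $O(N+k\ell)=O(N)$ edges. There are $e^{O(N)}$ possibilities for the joining paths, and removing them from $\partial U$ leaves exactly $P(D_z)$ in each brick. So at most $e^{O(N)}$ fillings give the same $U$.

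Hence the conclusion of Proposition~\ref{swap} holds with $c_{n',m'}$ counted in $G^*$, and as before $(b_{1/r}(G^*))^r\geq b_r(G)$. Applying this to $G^*$ and $1/r$ gives equality.
\end{proof}

\section{The strict inequality}\label{sec strict}

\begin{proof}[Proof of Theorem~\ref{strict}]
Let $t$ bound the lengths of the basic cycles, and let $G_x$ be the subgraph induced by the vertices within graph distance $t$ of $x$. Let $K$ bound the numbers of vertices and of edges within graph distance $2t$ of any vertex. Call $x$ \emph{full} in an animal $A$ if $G_x\subseteq A$. An interface $P(D)$ has no full vertex, because each of its vertices lies on a basic cycle not contained in $D$.

For an interface $P$ counted by $c_n$ and any $T\subseteq V(P)$, let $A(P,T)$ be the animal obtained by adding to $P$ the elements of all $G_x$ with $x\in T$. Its size is at most $n+K|T|$.

Fix an animal $A$, and let $F$ be its set of full vertices. If $A=A(P,T)$, then $T\subseteq F$. Since $P$ has no full vertex, every vertex of $F$ is within graph distance $2t$ of $T$, and so $|T|\geq|F|/K$. The pair $(P,T)$ is determined by the subset $T$ of $F$ and by the set of added elements, which lies in $\bigcup_{x\in F}G_x$. So there are at most $2^{(K+1)|F|}$ such pairs. With $\lambda:=2^{-K(K+1)}$, their weights $\lambda^{|T|}$ therefore sum to at most $1$.

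Summing over the distinct animals $A$ obtained, and using $|V(P)|\geq n/\Delta$, we get
\[
\sum_Aa^{-|A|}\ \geq\ \sum_{P}\sum_{T\subseteq V(P)}\lambda^{|T|}a^{-n-K|T|}\ \geq\ c_n\,a^{-n}\,(1+\lambda a^{-K})^{n/\Delta}.
\]
Each $A$ has size $O(n)$, and by \eqref{size} it contains one of $O(n^d)$ given vertices. By the definition of $a$, the left side is thus at most $e^{o(n)}$. Hence $b\leq a\,(1+\lambda a^{-K})^{-1/\Delta}<a$.
\end{proof}

\section{Conclusion}

Since $f(r)=f(1/r)^r$ and $r(1-p)=1/r(p)$, Theorems \ref{decay} and \ref{duality} show that for site percolation on a triangulated lattice, $\rho(p)=1$ if and only if $\rho(1-p)=1$. In particular exponential decay fails at $1-p_c$. This is \cite[Corollary 5.7]{GP}, now for all periodic triangulated graphs. We have not revisited the results of \cite{GP} on continuity and log-concavity, or those for non-periodic graphs.

The authors of \cite{GP} expect their theorems to extend to all one-ended vertex-transitive graphs. Our construction uses that the surface of $\Lambda$ is negligible compared with the number of bricks, so it does not apply to non-amenable graphs.

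\end{document}
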